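# Orbit counting for inner functions: a counterexample and a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivrii and Urbański counted the iterated preimages of a point under a centred inner function of finite Lyapunov exponent. Their asymptotic formula holds for one component inner functions other than monomials, and in general after Cesàro averaging. We show that the averaging cannot be removed: the formula fails for a dense set of infinite Blaschke products, each with a single singularity. The construction relies on a mixing estimate that depends only on the derivative at the fixed point. We also prove the formula, monomials aside, whenever the logarithm of the distance to the zeros and singularities is integrable. In our examples this logarithm lies in $L^p$ for every $p<1$.

## 1. Introduction

Let $\mathbb D$ be the unit disc and let $m$ be normalised Lebesgue measure on $\mathbb T=\partial\mathbb D$. A holomorphic map $F:\mathbb D\to\mathbb D$ is called *inner* if its radial limits, also written $F$, lie in $\mathbb T$ almost everywhere, and *centred* if $F(0)=0$. Centred inner functions preserve $m$. We write $F^n$ for the iterates, $|F'|$ for the modulus of the angular derivative on $\mathbb T$, and
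$$\chi=\chi(F)=\int_{\mathbb T}\log|F'|\,dm$$
for the *Lyapunov exponent*. We call $F$ a *monomial* if $F(z)=cz^d$, and *one component* if $\{|F|<r\}$ is connected for some $0<r<1$.

For $z\in\mathbb D\setminus\{0\}$, let $\mathcal N(z,R)$ be the number of points of $P(z)=\bigcup_{n\ge0}F^{-n}(z)$ within hyperbolic distance $R$ of $0$. We count with multiplicity, which matters for only countably many $z$. For $x\in\mathbb T$, put
$$n(x,T)=\#\{(j,\zeta): j\ge0,\ F^j(\zeta)=x,\ \log|(F^j)'(\zeta)|\le T\},$$
where on $\mathbb T$ we take only preimages at which $F$ is analytic. These are the analogues of the lattice point count for a Fuchsian group. Ivrii and Urbański proved the following [6, Theorems 1.1 and 1.2].

**Theorem 1.1.** *Let $F$ be a centred inner function, not a rotation, with $\chi<\infty$. Then, for almost every $z\in\mathbb D$,*
$$\lim_{R\to\infty}\frac1R\int_0^R\frac{\mathcal N(z,S)}{e^S}\,dS=\frac1{2\chi}\log\frac1{|z|}.\tag{1.1}$$
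*If $F$ is also one component and not a monomial, then, for all $z$ outside a countable set,*
$$\lim_{R\to\infty}\frac{\mathcal N(z,R)}{e^R}=\frac1{2\chi}\log\frac1{|z|}.\tag{1.2}$$

They had earlier obtained a boundary version [5, Theorem 1.3].

**Theorem 1.2.** *Let $F$ be a centred one component inner function, not a monomial, with $\log|F'|\in L^p(m)$ for some $p>1$. Then, for $x\in\mathbb T$,*
$$\lim_{T\to\infty}\frac{n(x,T)}{e^T}=\frac1\chi.\tag{1.3}$$

Finite Blaschke products were treated by Ivrii [4, Section 7], using Lalley's renewal theory [10]. Monomials must be excluded because their preimages arrive in packets. These results leave open whether monomials are the only exceptions: does (1.2) hold almost everywhere for every other centred inner function with $\chi<\infty$? Our main result shows that it does not.

**Theorem A.** *Let $f$ be a centred finite Blaschke product of degree at least $2$, and let $0<\varepsilon<1$. There is an infinite Blaschke product $B$, with $B(0)>1-\varepsilon$ and with zeros converging to $1$, such that $F=fB$ has finite Lyapunov exponent and*

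*(a) for all $r$ close to $1$, the set where (1.2) holds occupies at most a fraction $\varepsilon$ of the area of $\{r<|z|<1\}$;*

*(b) the formula (1.3) fails for almost every $x\in\mathbb T$.*

In view of (1.1), the quantity $e^{-R}\mathcal N(z,R)$ therefore has no limit for a set of $z$ of positive area. Also, $B\to1$ locally uniformly as $\varepsilon\to0$, so these examples are dense among centred inner functions for locally uniform convergence.

The cause is a hidden periodicity. Let $d_F(\zeta)$ denote the distance from $\zeta\in\mathbb T$ to the set of zeros and boundary singularities of $F$.

**Theorem B.** *Let $f$ and $\varepsilon$ be as above. There is an infinite Blaschke product $B$, with $B(0)>1-\varepsilon$ and with zeros converging to $1$, such that $F=fB$ has the following properties.*

*(a) $\log|F'|\in L^p(m)$ for all $p<\infty$, and $\log(1/d_F)\in L^p(m)$ for all $p<1$.*

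*(b) There is a real function $u$ with $\chi(F)\int|u|\,dm<\varepsilon$ such that*
$$\log|F'|+u\circ F-u\in\mathbb Z\quad\text{almost everywhere on }\mathbb T.\tag{1.4}$$

One function $F$ serves for both theorems. We build it by adding finitely many zeros at a time, in the spirit of Anosov and Katok [2]. At each stage a Kakutani tower moves the error in (1.4) into a short arc, and new zeros correct it there. We therefore need to know how quickly orbits reach a short arc, for maps whose degree and distortion grow extremely fast.

Here we use the idea, due to Pommerenke [11] and developed by Evdoridou, Fagella, Rippon and Stallard [3], of controlling preimages on $\mathbb T$ by forward orbits in $\mathbb D$. The resulting estimate is insensitive to both degree and distortion. We need only the following case of [3, Theorem A], which with a different rate is already in [11].

**Theorem 1.3.** *Let $g$ be a centred inner function with $|g'(0)|\le\lambda$, where $1/2\le\lambda<1$. Then, with $K$ absolute,*
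$$|m(A\cap g^{-n}(E))-m(A)m(E)|\le K\lambda^{n/18}\,m(E)$$
*for every arc $A$, measurable set $E\subset\mathbb T$ and $n\ge1$.*

Our next result shows that the range $p<1$ in Theorem B(a) is the largest possible for such examples.

**Theorem C.** *Let $F$ be a centred inner function, not a monomial, with*
$$\int_{\mathbb T}\log\frac1{d_F}\,dm<\infty.\tag{1.5}$$
*Then $\chi<\infty$, the formula (1.3) holds for almost every $x$, and for every $z\in\mathbb D\setminus\{0\}$,*
$$\lim_{R\to\infty}\frac{\mathcal N(z,R)}{e^R}=\frac{\nu(z)}{2\chi},\qquad\text{where}\quad\nu(z)=\lim_{n\to\infty}\sum_{F^n(w)=z}\log\frac1{|w|}.$$

Here $\nu(z)=\log(1/|z|)$ outside a countable set; see [6, Section 2]. For one component functions, (1.5) is equivalent to $\chi<\infty$, so Theorem C contains the second part of Theorem 1.1. Its proof also removes the extra moment from Theorem 1.2.

**Theorem D.** *If $F$ is a centred one component inner function, not a monomial, with $\chi<\infty$, then (1.3) holds for every $x\in\mathbb T$.*

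Condition (1.5) is of the kind used by Katok and Strelcyn [8] for maps with singularities. Jové [7] has developed Pesin theory for inner functions under a different condition, on singular values. Our proof of Theorem C follows the scheme of Kesten's renewal theorem [9], together with a rigidity argument using invariant affine structures, an idea that goes back to Sullivan [12].

We do not know whether (1.2) can fail for almost every $z$ when $F$ is not a monomial, and we do not claim that (1.5) is necessary for an individual function.

## 2. Preliminary results

Put $\langle s\rangle=\operatorname{dist}(s,\mathbb Z)$ for $s\in\mathbb R$. For $z\in\mathbb D$, put
$$y(z)=\log\frac1{|z|},\qquad t(z)=\log\frac1{y(z)},$$
with $t(0)=-\infty$. The hyperbolic distance from $0$ to $z$ is $t(z)+\log2+o(1)$ as $|z|\to1$.

If $F$ is inner, with zeros $a$ and singular measure $\sigma$, then [1]
$$|F'(\zeta)|=\sum_a\frac{1-|a|^2}{|\zeta-a|^2}+\int_{\mathbb T}\frac{2\,d\sigma(a)}{|\zeta-a|^2},\qquad\zeta\in\mathbb T.\tag{2.1}$$
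In particular, $|F'|$ is additive under multiplication of inner functions. If $G$ is the Green function of $\mathbb D$, then Lindelöf's inequality states that
$$\sum_{F(w)=z}G(a,w)\le G(F(a),z),\qquad a,z\in\mathbb D.\tag{2.2}$$
For centred $F$, the case $a=0$ reads
$$\sum_{F(w)=z}y(w)\le y(z).\tag{2.3}$$

In the first two lemmas, $g$ is a centred inner function with $|g'(0)|\le\lambda$, where $1/2\le\lambda<1$.

**Lemma 2.1.** *For $0<r_0<1$ there is $b=b(\lambda,r_0)>0$ such that $t(g(z))\le t(z)-b$ for $r_0\le|z|<1$, and $\log|g'|\ge b$ on $\mathbb T$.*

*Proof.* We use the majorant from [3, Section 3], namely $|g(z)|\le r(r+\lambda)/(1+\lambda r)$ for $|z|=r$. It gives
$$\frac{y(g(z))}{y(z)}\ge1+\frac{y\big((r+\lambda)/(1+\lambda r)\big)}{y(r)}.$$
The right side is continuous and greater than $1$ on $[r_0,1)$, and tends to $2/(1+\lambda)>1$ as $r\to1$. This proves the first claim, and the second follows by taking radial limits. ∎

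**Lemma 2.2.** *Let $A$ be an arc with $m(A)=\delta$, and let $\tau(\zeta)=\min\{j\ge0:g^j(\zeta)\in A\}$. Then, with $c=c(\lambda)>0$,*
$$m(\tau>N)\le\exp\big(-c\delta N/\log(2/\delta)\big).$$

*Proof.* We group the iterates in blocks, as in [3, Section 5]. By Theorem 1.3 there is $n$, with $1\le n\le C(\lambda)\log(2/\delta)$, such that
$$m(g^{-n}(E)\setminus A)\le(1-\delta/2)\,m(E)$$
for all measurable $E$. Put $E_0=\mathbb T$ and $E_{j+1}=g^{-n}(E_j)\setminus A$. Then $m(E_j)\le e^{-j\delta/2}$, and $\{\tau>N\}\subset E_j$ for $j=\lfloor N/n\rfloor+1$. ∎

**Lemma 2.3.** *Let $F$ be inner, $\zeta\in\mathbb T$ and $0<r\le\min\{1,d_F(\zeta)\}$. For complex $w$ with $|w|\le r/10$ we have $F(\zeta e^{iw})=F(\zeta)e^{i\Lambda_\zeta(w)}$, where $\Lambda_\zeta(0)=0$ and*
$$\Lambda_\zeta'(w)=|F'(\zeta)|\,\big(1+O(|w|/r)\big).$$
*The implied constant is absolute.*

*Proof.* With $z=\zeta e^{iw}$ we have $\Lambda_\zeta'(w)=zF'(z)/F(z)$. This is the right side of (2.1) with $|\zeta-a|^{-2}$ replaced by $z/((z-a)(1-\bar az))$. Since $|1-\bar a\zeta|=|\zeta-a|\ge r$, the ratio of the two kernels is $1+O(|w|/r)$. ∎

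**Lemma 2.4.** *Let $(s_j)$ be a real sequence with $\#\{j:s_j\le T\}\sim ce^T$, where $c>0$. Then, for every $s\in\mathbb R$,*
$$\frac1T\sum_{s_j\le T}e^{-s_j}\langle s_j+s\rangle\to\frac c4\quad\text{as }T\to\infty.$$

*Proof.* The function $e^{-x}\langle x+s\rangle$ and its derivative are $O(e^{-x})$. Integration by parts shows that the sum equals $c\int_0^T\langle x+s\rangle\,dx+o(T)$. ∎

## 3. Proof of Theorem B

We first prescribe the logarithm of a derivative modulo $1$. A row of equally spaced zeros produces a derivative proportional to $1/\sin^2$, which is almost constant near its minima. We tune the minimum value, keep the points near the minima, and try again on the remaining points with a much finer row.

**Lemma 3.1.** *Let $k$ be a sufficiently large integer, $M\ge1$ and $0<\ell\le e^{-k^{15}}/M$. Let $A$ be an arc, possibly $\mathbb T$, partitioned into arcs $I$ of length $\ell$, and let $\phi:A\to\mathbb R$ be constant on each $I$. There is a non-constant finite Blaschke product $B$, with $B(0)>0$ and with $a/|a|\in A$ for each zero $a$, such that*

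*(a) $\deg B\le e^{Ck^{14}}/\ell$, $\ \min_a(1-|a|)\ge\ell^3$, and $\sum_a(1-|a|)\le M\ell$;*

*(b) $\int|B'|^{1/4}dm\le(Me^{Ck^{14}})^{1/4}$;*

*(c) on $A$, outside a set of measure at most $k^{-24}m(A)$, we have $|B'|\ge2^kM$ and $\langle\log|B'|-\phi\rangle\le Ck^{-24}$.*

*Here $C$ and the lower bound for $k$ are absolute.*

*Proof.* Put $\gamma=k^{-12}$, $L=k^{13}$, $q=2^k$ and $\ell_0=\ell$. The arcs $I$ are the arcs of generation $0$. For $1\le j\le L$, divide each arc of generation $j-1$ into $q^6$ equal *cells* of generation $j$. Their length is
$$\ell_j=\ell(1-\gamma)^{j-1}q^{-6j}.$$
The concentric subarc of a cell, of length $(1-\gamma)\ell_j$, is an arc of generation $j$. The rest of the cell is its *margin*.

Choose $M_{j,I}\in[Mq^{3j},eMq^{3j})$ with $\log M_{j,I}\equiv\phi(I)\pmod1$. For each cell of generation $j$ in $I$, place a zero $a$ on the radius through its centre, with
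$$1-|a|^2=M_{j,I}\,\ell_j^2/\pi^2\le M\ell\,\ell_j\,q^{-3j}.$$
There are at most $2\pi/\ell_j$ cells of generation $j$, and $\ell_j\ge\ell e^{-Ck^{14}}$. This gives (a).

Write $|B'|=\sum_jJ_j$, where $J_j$ is the contribution of generation $j$ to (2.1). If $d$ is the arc distance from $\zeta$ to $a/|a|$, then
$$|\zeta-a|^2=(1-|a|)^2+4|a|\sin^2(d/2).\tag{3.1}$$
The centres of generation $j$ are $\ell_j$-separated. Hence those at distance at least $s\ell_j$ from $\zeta$ contribute to $J_j(\zeta)$ at most
$$CMq^{3j}(s^{-1}+s^{-2}).\tag{3.2}$$
The points within $s\ell_j$ of a centre form a set of measure at most $2s$. Therefore $\int J_j^{1/4}dm\le C(Mq^{3j})^{1/4}$, and (b) follows.

To prove (c), discard the arcs of generation $L$. For $0\le j\le L$, also discard the points within $\ell_j/q$ of the midpoint or an endpoint of an arc of generation $j$. The proportion of $A$ discarded is at most
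$$(1-\gamma)^L+6(L+1)/q\le k^{-24}.$$
A remaining point $\zeta\in I$ lies in the margin of a cell of some generation $j$. Apply (3.2) to generation $i$, with $s=1/q$ if $i<j$ and with $s=q^{6(i-j)-1}$ if $i>j$. This gives
$$\sum_{i\ne j}J_i(\zeta)\le CMq^{3j-1}.$$

The centres of generation $j$ within $q\ell_j$ of $\zeta$ all lie in the same arc of generation $j-1$ as $\zeta$. Their distances from $\zeta$ are $d=|\xi-n|\ell_j$, where $(1-\gamma)/2\le|\xi|\le1/2$ and $n$ runs over the integers with $|\xi-n|\le q$. For these, (3.1) equals $d^2(1+O(1/q))$. Using (3.2) for the other centres, we obtain
$$|B'(\zeta)|=M_{j,I}\Big(\frac1{\pi^2}\sum_{n\in\mathbb Z}\frac1{(\xi-n)^2}+O(1/q)\Big)=M_{j,I}\Big(\frac1{\sin^2\pi\xi}+O(1/q)\Big).$$
The last bracket is $1+O(\gamma^2)$, which proves (c). ∎

*Proof of Theorem B.* Fix a large integer $k_0$. For $k\ge k_0$ put
$$\delta_k=16^{k_0-k},\qquad\rho_k=2^{-k^{20}/\delta_k},\qquad\ell_k=2\pi\rho_k^4,\qquad M_k=e^{(k-1)^{16}+k^2},$$
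$$A_k=\{e^{i\theta}:0\le\theta<2\pi\delta_k\},\qquad A_k^*=\{e^{i\theta}:|\theta|\le4\pi\delta_k\}.$$
Thus $A_{k_0}=\mathbb T$ and $\rho_{k+1}\le\rho_k^{16}$.

In this section and the next, $c$ and $C$ are positive constants depending only on $f$. A quantity is *negligible* if it is at most $Ce^{-ck^2}$. Fixed positive powers of $\rho_k$ are negligible, and negligible quantities remain so after multiplication by fixed powers of $k$ and $1/\delta_k$.

Starting from $F_{k_0-1}=f$ and $u_{k_0-1}=0$, we construct finite Blaschke products $F_k=F_{k-1}B_k$ and real functions $u_k$, constant on the dyadic arcs of measure $\rho_k$. With $e_k=\log|F_k'|+u_k\circ F_k-u_k$, they will satisfy, for $k\ge k_0$,
$$\deg F_k\le\frac{e^{k^{15}}}{\ell_k},\qquad\min_{F_k(a)=0}(1-|a|)\ge\rho_k^{12},\qquad\int|F_k'|^{1/4}dm\le e^{k^{16}/4},\tag{3.3}$$
$$\int\langle e_k\rangle\,dm\le k^{-23}\delta_k,\qquad\int|u_k-u_{k-1}|\,dm\le Ck^{-20}.\tag{3.4}$$

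At stage $k$, write $g=F_{k-1}$, $\rho=\rho_k$, $M=M_k$ and $N=k^3/\delta_k$. Then
$$(2M)^N\le e^{k^{19}/\delta_k}\le\rho^{-1/8}.$$
By (3.3), or because $k_0$ is large if $k=k_0$, we have $m(|g'|>M)\le e^{-k^2/4}$, and the zeros of $g$ satisfy $1-|a|\ge\rho^{3/4}$. It follows from (2.1) that $\log|g'|$ is Lipschitz on $\mathbb T$ with constant $2\rho^{-3/4}$. The function $u_{k-1}$ has at most $\rho^{-1/16}$ jumps.

*Step 1: moving the error into $A_k$.* If $k=k_0$, put $u_k=0$. Otherwise let $\tau$ be the first time that the $g$-orbit enters $A_k$. Since $|g'(0)|\le|f'(0)|<1$, Lemma 2.2 shows that $m(\tau>N)$ is negligible. Choose a measurable $\tilde e\equiv e_{k-1}\pmod1$ with $|\tilde e|=\langle e_{k-1}\rangle$, and put
$$v=\sum_{0\le j<\min\{\tau,N\}}\tilde e\circ g^j.$$
Then $\int|v|\,dm\le N\int\langle e_{k-1}\rangle\,dm\le Ck^{-20}$. In each dyadic arc $I$ of measure $\rho$, choose a point $\zeta_I$ at which $|v|$ is at most its mean over $I$. Define $u_k=u_{k-1}+v(\zeta_I)$ on $I$. This gives the second inequality in (3.4).

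Call $\zeta$ *tame* if $\tau(\zeta)\le N$ and, for $0\le j\le N$,

- $|g'(g^j(\zeta))|\le M$, and
- $g^j(\zeta)$ is further than $2\pi\rho^{7/8}$ from the jumps of $u_{k-1}$ and the endpoints of $A_k$.

Since $g$ preserves $m$, all points outside a set of negligible measure are tame.

Suppose that $\zeta\in I$ is tame. By induction and the Lipschitz bound, the arc distance from $g^j(\zeta)$ to $g^j(\zeta_I)$ is at most $2\pi\rho(2M)^j\le2\pi\rho^{7/8}$ for $j\le N$. So the two orbits have the same value of $\tau$, and the same values of $u_{k-1}$ up to time $N$. Hence
$$\langle v(\zeta)-v(\zeta_I)\rangle\le4\pi N\rho^{1/8}.$$
If also $\zeta\notin A_k$, then $v(\zeta)=\tilde e(\zeta)+v(g(\zeta))$. Applying these facts when both $\zeta$ and $g(\zeta)$ are tame, we find that
$$\int_{\mathbb T\setminus A_k}\big\langle\log|g'|+u_k\circ g-u_k\big\rangle\,dm\quad\text{is negligible.}\tag{3.5}$$
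This is trivially true for $k=k_0$.

*Step 2: correcting the error on $A_k$.* Partition $A_k$ into dyadic arcs of length $\ell_k$. On each, let $\phi$ be the value of $u_k-u_k\circ g$ at the midpoint. Let $B_k$ be given by Lemma 3.1, and put $F_k=gB_k$. Then (3.3) follows from parts (a) and (b) of that lemma, since $k^{16}-(k-1)^{16}\ge k^{15}$. Moreover,
$$\int|B_k-1|^2dm=2(1-B_k(0))\le2M\ell_k,$$
and, by (2.1),
$$|B_k'(\zeta)|\le CM\ell_k\rho^{-2}\le\rho\quad\text{if }\operatorname{dist}(\zeta,A_k)\ge\rho.\tag{3.6}$$

The function $u_k$ has at most $1/\rho$ jumps. So, outside a set of negligible measure, we have $|g'(\zeta)|\le M$ and $|B_k(\zeta)-1|\le\rho^{3/2}/2$, and $g(\zeta)$ is further than $\rho^{3/2}$ from these jumps. At such points $u_k\circ F_k=u_k\circ g$. At those in $A_k$ we also have $\phi=u_k-u_k\circ g$, because $2M\ell_k<\rho^{3/2}$.

Now use $|F_k'|=|g'|+|B_k'|$. By (3.5) and (3.6), the integral of $\langle e_k\rangle$ over $\mathbb T\setminus A_k$ is negligible. On $A_k$ we have $\log|F_k'|=\log|B_k'|+O(2^{-k})$ wherever $|g'|\le M$ and Lemma 3.1(c) applies. Therefore
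$$\int\langle e_k\rangle\,dm\le Ck^{-24}\delta_k+Ce^{-ck^2}\le k^{-23}\delta_k,$$
provided $k_0$ is large. This completes the induction.

*Step 3: the limit.* The sum $\sum_kM_k\ell_k$ tends to $0$ as $k_0\to\infty$. So $B=\prod_kB_k$ is an infinite Blaschke product with $B(0)>1-\varepsilon$, and its zeros converge to $1$. Put $F=fB$.

On $A_k^*\setminus A_{k+1}^*$ we have $d_F\ge\rho_k^{12}$ and, by (3.6), $|F'|\le|F_k'|+1$. Hence, for $p<1$,
$$\int(\log(1/d_F))^p\,dm\le C\sum_kk^{20p}\delta_k^{1-p}<\infty.$$
Next we split $A_k^*$ according to whether $\log|F_k'|\le2k^{16}$, and use the last bound in (3.3). For every finite $p$ this gives
$$\int(\log|F'|)^p\,dm\le C_p\sum_k\big(k^{16p}\delta_k+e^{-k^{16}/8}\big)<\infty.$$
This proves (a). Taking $p=1$, and using (3.4), we also have
$$\chi(F)\le Ck_0^{16},\qquad\sup_k\int|u_k|\,dm\le Ck_0^{-19}.\tag{3.7}$$

By (3.4), $u_k$ converges in $L^1$ to a function $u$, and $\chi(F)\int|u|\,dm\le Ck_0^{-3}<\varepsilon$. On $\mathbb T\setminus\{1\}$ we have $F_k\to F$ and $|F_k'|\to|F'|$. All these maps preserve $m$, so approximating $u$ by continuous functions shows that $u_k\circ F_k\to u\circ F$ in $L^1$. Now (1.4) follows from (3.4). ∎

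## 4. Proof of Theorem A

Let $F$ be the function just constructed, with $k_0$ large. Take $b$ from Lemma 2.1 with $\lambda=\max\{1/2,|f'(0)|\}$ and $r_0=1/e$, so that $b$ is independent of $k_0$.

*Proof of Theorem A, part (b).* Let $\mathcal Lh(x)=\sum_{F(\zeta)=x}h(\zeta)/|F'(\zeta)|$ be the transfer operator. Since $F$ is a local diffeomorphism on $\mathbb T\setminus\{1\}$, for almost every $x$ the identity (1.4) holds at all iterated preimages of $x$. If $F^j(\zeta)=x$ and $S=\log|(F^j)'(\zeta)|$, then $S\ge jb$ and $\langle S+u(x)\rangle\le|u(\zeta)|$. Thus
$$\frac1T\sum_{(j,\zeta):\,S\le T}e^{-S}\langle S+u(x)\rangle\le\frac1T\sum_{j\le T/b}\mathcal L^j|u|(x).$$
The map $F$ is mixing by Theorem 1.3. So, by the Hopf–Dunford–Schwartz ergodic theorem, the right side tends to $b^{-1}\int|u|\,dm$ almost everywhere. If (1.3) holds at $x$, the left side tends to $1/(4\chi)$ by Lemma 2.4. This contradicts (3.7) when $k_0$ is large. ∎

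Part (a) needs more than (1.4), because an orbit inside the disc is hardly affected by corrections made at much finer scales. What saves us is that the error $k^{-23}\delta_k$ of stage $k$ is felt only over a range of $t$ of length $O(k^{20}/\delta_k)$.

Put $s_k=\log(1/\ell_k)$ and $D_k=2k^{16}$. Then $s_k\le3k^{20}/\delta_k$, and the intervals $[s_k-D_k,s_k+D_k]$ are disjoint. Define
$$U(z)=u_k(z/|z|)\quad\text{if }s_k\le t(z)<s_{k+1},$$
and $U(z)=0$ if $t(z)<s_{k_0}$. Where $F(z)\ne0$, put
$$E(z)=\big\langle t(z)-t(F(z))+U(F(z))-U(z)\big\rangle.$$
We use $t=t(z)$ and $\zeta=z/|z|$ as coordinates.

**Lemma 4.1.** *We have $\displaystyle\int_0^\infty\!\!\int_{\mathbb T}E\,dm(\zeta)\,dt<\infty$.*

*Proof.* Fix $t\in[s_k+D_k,\,s_{k+1}+D_{k+1}]$, and call $t$ *transitional* if $t>s_{k+1}-D_{k+1}$. Put $y=e^{-t}$ and $z=\zeta e^{-y}$. The pointwise statements below hold for $\zeta$ outside a set of negligible measure. If $t$ is transitional, we also exclude $A_{k+1}^*$.

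By (3.3), $ye^{k^2}\deg F_k$ is negligible, so we may assume that $d_{F_k}(\zeta)\ge ye^{k^2}$. We may also assume that $|F_k'(\zeta)|\le e^{k^{16}+k^2}$. Lemma 2.3 then gives
$$y(F_k(z))=y\,|F_k'(\zeta)|\,(1+O(e^{-k^2})),\qquad|F_k(z)-F_k(\zeta)|\le Cye^{k^{16}+k^2}.\tag{4.1}$$

Write $F=F_kH$, where $H=\prod_{i>k}B_i$. The mean value property of $H$ and the subharmonicity of $\log|H|$ give
$$\int|H(z)-1|^2\,dm(\zeta)\le2(1-H(0)),\qquad\int y(H(z))\,dm(\zeta)\le\log\frac1{H(0)}.\tag{4.2}$$
Both right sides are at most $CM_{k+1}\ell_{k+1}$.

If $t$ is not transitional, then $M_{k+1}\ell_{k+1}\le ye^{-k^{16}}$, so $y(H(z))/y$ is negligible by Markov's inequality. If $t$ is transitional, the same argument applies to $H/B_{k+1}$. For the remaining factor, Lemma 2.3 and (3.6) give $y(B_{k+1}(z))\le C\rho_{k+1}y$, since $\zeta\notin A_{k+1}^*$. In both cases
$$t(z)-t(F(z))=\log|F_k'(\zeta)|+O(e^{-ck^2}).\tag{4.3}$$
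In particular, $t(F(z))\ge s_k$.

By (4.2) we may assume that $|H(z)-1|\le\rho_{k+1}^{3/2}$. With (4.1), this gives
$$|F(z)-F_k(\zeta)|\le2\rho_i^{3/2},$$
where $i=k+1$ if $t$ is transitional and $i=k$ otherwise. Since $F_k$ preserves $m$, we may therefore assume that $F(z)/|F(z)|$ and $F_k(\zeta)$ lie in the same dyadic arc of measure $\rho_i$.

If $t$ is not transitional, it follows that $U(z)=u_k(\zeta)$ and $U(F(z))=u_k(F_k(\zeta))$. Then (4.3) and (3.4) give
$$\int E\,dm\le Ck^{-23}\delta_k.$$
If $t$ is transitional, either occurrence of $u_k$ may be replaced by $u_{k+1}$. Then
$$\int E\,dm\le Ck^{-23}\delta_k+m(A_{k+1}^*)+2\int|u_{k+1}-u_k|\,dm\le C(\delta_k+k^{-20}).$$
So this range of $t$ contributes at most
$$Cs_{k+1}k^{-23}\delta_k+CD_{k+1}(\delta_k+k^{-20})\le C(k^{-3}+k^{16}\delta_k),$$
which is summable. The remaining range of $t$ is bounded, and $E\le1/2$. ∎

*Proof of Theorem A, part (a).* Let $\mathcal A$ be hyperbolic area divided by $2\pi$, so that
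$$y\,d\mathcal A=(y/\sinh y)^2\,dm\,dt.$$
Let $K=\{t_0\le t(z)<t_0+b\}$, where $t_0>0$. By Lemma 2.1, the sets $F^{-n}(K)$ are disjoint and lie in $\{t\ge t_0\}$. A change of variables and the Schwarz–Pick lemma therefore give, for measurable $h\ge0$,
$$\int_K\sum_{w\in P(z)}y(w)h(w)\,d\mathcal A(z)\le\int_{t_0}^\infty\!\!\int_{\mathbb T}h\,dm\,dt.\tag{4.4}$$

For $z\in K$, put
$$\Xi_T(z)=\frac1T\sum_{w\in P(z),\ t(w)\le T}y(w)\,\langle t(w)-t(z)+U(z)\rangle.$$
If $F^n(w)=z$, then telescoping gives
$$\langle t(w)-t(z)+U(z)\rangle\le|U(w)|+\sum_{0\le j<n}E(F^j(w)).$$
For $v\in P(z)$, the points $w\in P(v)$ with $t(w)\le T$ belong to at most $1+T/b$ generations. By (2.3), the sum of $y(w)$ over them is at most $(1+T/b)y(v)$. Changing the order of summation, we obtain
$$\Xi_T(z)\le\frac1T\sum_{w\in P(z),\ t(w)\le T}y(w)|U(w)|+\Big(\frac1b+\frac1T\Big)\sum_{v\in P(z)}y(v)E(v).$$
By (4.4), (3.7) and Lemma 4.1, it follows that
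$$\int_K\Xi_T\,d\mathcal A\le Ck_0^{-19}$$
for all $T\ge1$, once $t_0$ is sufficiently large.

Let $Z$ be the set where (1.2) holds. For $z\in Z$ we have
$$\#\{w\in P(z):t(w)\le T\}\sim y(z)e^T/\chi.$$
Since $y(w)=e^{-t(w)}$, Lemma 2.4 gives $\Xi_T(z)\to y(z)/(4\chi)$. By Fatou's lemma and (3.7),
$$\int_{K\cap Z}y\,d\mathcal A\le C\chi k_0^{-19}\le Ck_0^{-3},\qquad\text{whereas}\qquad\int_Ky\,d\mathcal A\ge\frac b2.$$
On $K$, the density of $y\,d\mathcal A$ with respect to Euclidean area varies by a bounded factor. So $Z$ occupies at most a fraction $Ck_0^{-3}<\varepsilon$ of the area of $K$. For $r$ close to $1$, the annulus $\{r\le|z|<1\}$ is a disjoint union of such sets $K$. ∎

## 5. Renewal: proofs of Theorems C and D

Let $F$ satisfy the hypotheses of Theorem C, and put $\varphi=\log|F'|$. Constants may now depend on $F$. By (2.1), $|F'|\le C/d_F^2$, so $\chi<\infty$. The function $F$ is analytic on the open set $\{d_F>0\}\subset\mathbb T$, which has full measure. We work in $\{r_0\le|z|\le1\}$, with $r_0>0$ arbitrary, and take $b$ from Lemma 2.1.

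If $F^n(w)=z$, put
$$S_n(w)=t(w)-t(z)\ \text{ for }z\in\mathbb D,\qquad S_n(w)=\log|(F^n)'(w)|\ \text{ for }z\in\mathbb T.$$
Then $\sum_{F(w)=z}e^{-S_1(w)}\le1$. In $\mathbb D$ this is (2.3). On $\mathbb T$, equality holds almost everywhere because $m$ is invariant, and the inequality follows everywhere by lower semicontinuity.

These weights define a random backward orbit of $z$, which is stopped with the leftover probability. If $x_0\in\mathbb T$ has distribution $m$, then its random backward orbit $(x_n)$ is a stationary sequence.

Call a backward orbit $(x_n)$ on $\mathbb T$ *regular, with radius $r$*, if the germs $g_n$ defined by
$$F^n(x_ne^{ig_n(w)})=x_0e^{iw},\qquad g_n(0)=0,$$
all extend univalently to $\{|w|<r\}$. They are real on the real axis, and Koebe's theorem gives
$$g_n'(w)=e^{-S_n}\big(1+O(|w|/r)\big)\quad\text{for }|w|\le r/2,\tag{5.1}$$
where $S_n=S_n(x_n)$. Call $x\in\mathbb T$ *good* if its random backward orbit is almost surely infinite and regular.

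**Lemma 5.1.** *Almost every $x\in\mathbb T$ is good.*

*Proof.* By (1.5), stationarity and the Borel–Cantelli lemma, almost surely $d_F(x_n)\ge e^{-bn/2}$ for large $n$. Hence
$$Q=\sum_{n\ge1}e^{-bn}/d_F(x_n)<\infty.$$
Put $r=c/Q$, with $c$ a small absolute constant.

Suppose that $g_{n-1}$ is univalent on $\{|w|<r\}$, with $|g_{n-1}'|\le2e^{-S_{n-1}}$. Then $|g_{n-1}|\le2c\,d_F(x_n)|F'(x_n)|$. By Lemma 2.3, the function $g_n=\Lambda_{x_n}^{-1}\circ g_{n-1}$ is defined and univalent, with $|g_n|\le4re^{-S_n}$ and
$$g_n'=\frac{g_{n-1}'}{|F'(x_n)|}\Big(1+O\Big(\frac{re^{-bn}}{d_F(x_n)}\Big)\Big).$$
The product of the error factors has modulus at most $e^{O(c)}\le2$, so the induction continues. ∎

Fix a compactly supported Lipschitz function $\psi:\mathbb R\to\mathbb R$, and put
$$V(z,T)=\sum_{n\ge0}\sum_{F^n(w)=z}e^{-S_n(w)}\psi(T-S_n(w))=\mathbb E_z\sum_n\psi(T-S_n).$$
Since $S_{n+1}-S_n\ge b$, the last sum has boundedly many non-zero terms. So $V$ is bounded, and uniformly Lipschitz in $T$.

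**Lemma 5.2.** *If $x$ is good, then $\sup_T|V(z,T)-V(x,T)|\to0$ as $z\to x$ in $\overline{\mathbb D}$.*

*Proof.* Given a small $\eta>0$, choose $r$ such that the backward orbit of $x$ is regular with radius $r$ with probability at least $1-\eta$. Let $z=xe^{iw}$ with $|w|<\eta r$. Fix $T$, and take $n$ so large that later generations contribute nothing to $V(\cdot,T)$.

Each initial segment $(x_j)_{j\le n}$ of such a regular orbit determines a segment $(x_je^{ig_j(w)})_{j\le n}$ starting at $z$. Different segments remain different, because two inverse branches that agree at one point coincide. By (5.1), corresponding values of $S_j$ differ by $O(\eta)$.

So corresponding segments have probabilities in ratio $1+O(\eta)$, and their sums $\sum_j\psi(T-S_j)$ differ by $O(\eta)$. The unmatched outcomes have total probability $O(\eta)$ for both starting points. ∎

Choose a set $X\subset\{d_F>0\}$ of full measure, consisting of good points, such that the random backward orbit of each $x\in X$ almost surely accumulates at $x$. This is possible by Poincaré recurrence. After removing a null set, we may assume that $X$ contains the image and all preimages of each of its points.

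Call $h:X\times\mathbb R\to\mathbb R$ *admissible* if it is bounded, uniformly Lipschitz in the second variable, and
$$\sup_s|h(x',s)-h(x,s)|\to0\quad\text{as }x'\to x\text{ in }X.$$
By Lemma 5.2, $V$ is admissible. By the Arzelà–Ascoli argument, any sequence of translates $h(\cdot,\cdot+s_i)$ of an admissible function has a subsequence converging pointwise to an admissible function.

The next lemma is the only place where monomials of degree at least $2$ are excluded.

**Lemma 5.3.** *If $h$ is admissible and $h(F(x),s)=h(x,s-\varphi(x))$ on $X\times\mathbb R$, then $h$ is independent of $s$.*

*Proof.* Suppose not. The set of $x$ for which $h(x,\cdot)$ is non-constant is relatively open, non-empty and completely invariant. It has full measure by ergodicity, and we replace $X$ by this set.

Let $x\in X$, and take a regular backward orbit accumulating at $x$. Along a subsequence, $x_n\to x$ and $e^{S_n}g_n\to\Theta$, where $\Theta$ is univalent, $\Theta(0)=0$ and $\Theta'(0)=1$. For small real $w$ with $xe^{iw}\in X$, we have
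$$h(xe^{iw},s)=h\big(x_ne^{ig_n(w)},s+\log g_n'(w)\big),\qquad h(x,s)=h(x_n,s-S_n).$$
Both $x_n$ and $x_ne^{ig_n(w)}$ tend to $x$, so admissibility gives
$$h(xe^{iw},s)=h(x,s+\log\Theta'(w)).\tag{5.2}$$
The periods of $h(x,\cdot)$ form a discrete group. Hence (5.2) determines the normalised germ $\Theta=\Theta_x$ uniquely. This uniqueness implies, for $x'=xe^{iw}\in X$ near $x$, that
$$\Theta_{x'}(\cdot)=\frac{\Theta_x(w+\cdot)-\Theta_x(w)}{\Theta_x'(w)},\qquad\Theta_{F(x)}\circ\Lambda_x=|F'(x)|\,\Theta_x.\tag{5.3}$$

The functions $\omega\mapsto F^n(x_n\exp(ie^{-S_n}\omega))$ map the upper half-plane $\mathbb H$ into $\mathbb D$. Along our subsequence they converge near $0$ to $x\exp(i\Theta_x^{-1}(\omega))$. By Vitali's theorem, this germ extends to a non-constant holomorphic map $\Phi_x:\mathbb H\to\mathbb D$.

Let $\mathrm{Aff}$ be the group of maps $\omega\mapsto\kappa\omega+\kappa'$, with slope $\kappa>0$ and $\kappa'\in\mathbb R$. By (5.3), the class $\Phi_x\circ\mathrm{Aff}$ is locally constant on $X$, and
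$$F(\Phi_x(\omega))=\Phi_{F(x)}(|F'(x)|\omega).\tag{5.4}$$
So the classes partition $X$ into sets of positive measure, and $F$ maps each of these sets into a single one. Since $F$ is mixing, there is only one class. Thus there are a map $\Phi$ and elements $\alpha,\beta_x\in\mathrm{Aff}$ with
$$\Phi_x=\Phi\circ\beta_x,\qquad F\circ\Phi=\Phi\circ\alpha.$$

The group $\Gamma=\{\gamma\in\mathrm{Aff}:\Phi\circ\gamma=\Phi\}$ is discrete, since $\Phi$ is non-constant, and $\alpha\Gamma\alpha^{-1}\subset\Gamma$. We claim that this inclusion is strict. Choose $x\ne x'$ in $X$ with $F(x)=F(x')$, and put
$$\beta(\omega)=\beta_x(\omega/|F'(x)|),\qquad\tilde\beta(\omega)=\beta_{x'}(\omega/|F'(x')|).$$
By (5.4), $\alpha\tilde\beta\beta^{-1}\alpha^{-1}\in\Gamma$. But $\tilde\beta\beta^{-1}\notin\Gamma$, because $\Phi\circ\beta$ and $\Phi\circ\tilde\beta$ have the different limits $x$ and $x'$ at $0$. This proves the claim.

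A discrete subgroup of $\mathrm{Aff}$ is trivial or cyclic, and conjugation preserves slopes. So $\Gamma$ is generated by a translation, which we normalise to be $\omega\mapsto\omega+2\pi$, and the slope of $\alpha$ is an integer $d\ge2$. Hence $\Phi(\omega)=\Psi(e^{i\omega})$, where $\Psi:\mathbb D\to\mathbb D$ is holomorphic and
$$F(\Psi(z))=\Psi(cz^d),\qquad|c|=1.$$
The point $\Psi(0)$ is fixed by $F$, so it is $0$. Comparing orders of vanishing, we see that $F$ has a zero of order $d$ at $0$. As $F$ is not a monomial, (2.1) gives $|F'|>d$ on $\mathbb T$.

Finally, the slope $\kappa(x)$ of $\beta_x$ is well defined, and continuous on $X$ by (5.3). By (5.4), $\kappa(F(x))|F'(x)|=d\,\kappa(x)$. So $\kappa\circ F<\kappa$ on $X$, which is impossible since $F$ preserves $m$. ∎

**Lemma 5.4.** *For every good $x$, we have $V(x,T)\to\chi^{-1}\int\psi$ as $T\to\infty$.*

*Proof.* By Lemma 5.2, it suffices to consider $x\in X$. We have the renewal equation
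$$V(x,T)=\psi(T)+\mathbb E_xV(x_1,T-S_1).\tag{5.5}$$
Let $h$ be a pointwise limit of $V(\cdot,\cdot+T_i)$, where $T_i\to\infty$. Then
$$h(x,s)=\mathbb E_xh(x_n,s-S_n)\quad\text{for all }n.\tag{5.6}$$
Put $\Delta(x,s)=h(x,s-\varphi(x))-h(F(x),s)$. By (5.6) with $n=1$, the function $\Delta(\cdot,s)$ is orthogonal to $h(F(\cdot),s)$. Therefore
$$\int\Delta(x,s)^2\,dm=\int h(x,s-\varphi(x))^2\,dm-\int h(x,s)^2\,dm.$$
The integral of the right side over any bounded interval of $s$ is at most $\chi\sup h^2$. Hence $\Delta\in L^2(X\times\mathbb R)$.

It follows that every limit of translates $h(\cdot,\cdot+s_i)$ with $s_i\to-\infty$ satisfies the equation in Lemma 5.3, almost everywhere and then everywhere by continuity. So, for each $x\in X$ and $a\in\mathbb R$,
$$h(x,s+a)-h(x,s)\to0\quad\text{as }s\to-\infty.$$
By (5.6) and stationarity,
$$\int|h(x,s+a)-h(x,s)|\,dm\le\int\sup_{s'\le s-nb}|h(x,s'+a)-h(x,s')|\,dm,$$
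and the right side tends to $0$ as $n\to\infty$. Thus $h$ is independent of $s$. Then so is $\Delta$, which must therefore vanish. By ergodicity and continuity, $h$ is constant.

To find the constant, integrate (5.5) over $x\in X$ and $T\le T_i$. For large $i$ this gives
$$\int\psi=\int_X\int_{T_i-\varphi(x)}^{T_i}V(x,T)\,dT\,dm(x).$$
By dominated convergence, the right side tends to $\chi h$. ∎

*Proof of Theorem C.* The total weight $\sum e^{-S_n}$ of the preimages with $S_n$ in a given unit interval is at most $1+1/b$. So Lemma 5.4 extends, by approximation from above and below, to $\psi_0(s)=e^{-s}\mathbf 1_{[0,\infty)}(s)$. For this function $V(x,T)=e^{-T}n(x,T)$. Hence (1.3) holds at every good point, and so almost everywhere.

Now fix $z\in\mathbb D\setminus\{0\}$, take $r_0\le|z|$, and let $\psi$ be Lipschitz with compact support again. Let $\mu_n$ be the measure with mass $y(w)$ at each $w\in F^{-n}(z)$. Its total mass decreases to $\nu(z)$, and its support tends to $\mathbb T$. Let $\mu$ be a weak limit of a subsequence.

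We locate $\mu$ by using forward orbits once more. For $a\in\mathbb D$ we have $F^n(a)\to0$, so (2.2) gives
$$\limsup_{n\to\infty}\int\frac{G(a,w)}{y(w)}\,d\mu_n(w)\le y(z).$$
The integrand tends to the Poisson kernel as $w$ tends to $\mathbb T$. So the Poisson integral of $\mu$ is at most $y(z)$, and hence $\mu\le y(z)m$.

Let $\eta>0$. By Lemmas 5.2 and 5.4 there is a relatively open set $O\subset\overline{\mathbb D}$, containing all good points, on which
$$\limsup_{T\to\infty}\Big|V(w,T)-\frac1\chi\int\psi\Big|\le\eta.$$
Its complement is closed and $\mu$-null, so its $\mu_n$-measure tends to $0$ along the subsequence. For fixed $n$, the earlier generations have finite total mass, so
$$\sum_{w\in P(z)}y(w)\psi(T-t(w))=\int V(w,T-t(w))\,d\mu_n(w)+o(1)\quad\text{as }T\to\infty.$$
Let $T\to\infty$, then $n\to\infty$ along the subsequence, and then $\eta\to0$. We find that the left side tends to $\nu(z)\chi^{-1}\int\psi$. Passing to $\psi_0$ as before gives
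$$e^{-T}\#\{w\in P(z):t(w)\le T\}\to\nu(z)/\chi.$$
The hyperbolic distance from $0$ to $w$ is $t(w)+\log2+o(1)$, so the theorem follows. ∎

*Proof of Theorem D.* A one component inner function, extended by reflection, is a covering map over some annulus $\{r<|z|<1/r\}$; see [6, Part I]. By the Schwarz lemma this annulus contains its preimage. So all backward orbits on $\mathbb T$ are regular, with a common radius.

Koebe's one-quarter theorem now gives $d_F\ge c/|F'|$, so (1.5) holds. By (5.1), the sum $\sum_{F^n(w)=x}e^{-S_n(w)}$ is continuous in $x$, and hence equals $1$ everywhere. Thus every $x\in\mathbb T$ is good, and (1.3) was proved above at all good points. ∎
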